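# On the leptonic decay of a heavy quarkonium with Higgs-boson emission at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay $T(\bar QQ)\to\bar llH$ of a vector quarkonium is calculated beyond the low-energy theorem. The corrections of order $\alpha_s$ and $v_Q^2$ to the dilepton spectrum are obtained in closed form, for arbitrary dilepton and Higgs-boson masses. Both CP-even and CP-odd bosons are covered, with photon and $Z$ exchange. The known real-photon correction and the low-energy theorem emerge as two limits of one formula.

---

Many extensions of the Standard Model contain new spin-0 bosons, new heavy quarks, or both [1]. Since Yukawa couplings grow with the fermion mass, the decays of a heavy quarkonium are a natural place to look for such a boson [2]. Kozlov [3] estimated the ratio $R=\Gamma(T\to\bar llH)/\Gamma(T\to\bar ll)$ for a spin-1 state $T(\bar QQ)$ in the two-Higgs-doublet model. His formula rests on the low-energy theorem and contains no QCD or relativistic corrections.

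Such corrections are known to be large when the photon is real. For $T\to\gamma H$ the one-loop term was found by Vysotsky and by Nason [4], and relativistic effects were studied in [5]. The crossed decay $H\to T\gamma$ is known analytically at one loop and numerically at two loops [6,7]. For a massive vector boson, the Born amplitude appears in studies of $H\to TZ$ and $H\to T\bar ll$ [8]. Sun and Wang [9] computed the one-loop correction to $H\to TZ$ and reported it as numbers for the $J/\psi$ and the $\Upsilon$. The Dalitz decays of $C$-even quarkonia were recently treated numerically at the same order [10]. To our knowledge, no correction to $T\to\bar llH$ has been published, and the one-loop amplitude is available in analytic form only for a real photon.

In this letter we obtain the complete $O(\alpha_s)$ and $O(v_Q^2)$ corrections to this decay, where $v_Q$ is the quark velocity. We use nonrelativistic QCD (NRQCD) factorization [11] and work at lowest electroweak order, neglecting the Yukawa coupling of the lepton.

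Let $M$ be the mass of $T$, $m$ the pole mass of $Q$, and $s$ the squared dilepton mass. We put
$$
x=\frac{s}{M^2},\quad y=\frac{m_H^2}{M^2},\quad w=x-y,\quad \omega=1+w,\quad \Delta=2(1-x-y),
$$
$$
t=1-\Delta,\qquad \delta=\Delta/\omega,\qquad \lambda=w^2-t=\lambda(1,x,y).
$$
The couplings are $-(\eta m/v)H\bar QQ$ and $(\kappa m_Z^2/v)HZ_\mu Z^\mu$, with $v=246$ GeV. For a CP-odd boson $A$ the Yukawa vertex contains $i\gamma_5$, and $\kappa=0$. For $4m_l^2/M^2\le x\le(1-\sqrt y)^2$ the spectrum is
$$
\frac{dR}{dx}=\frac{M^2\sqrt\lambda\;\varphi}{48\pi^2v^2\,x}\;
\frac{\sum_\chi\left(2|\mathcal A_T^\chi|^2+|\mathcal A_L^\chi|^2\right)}{\sum_\chi|P_\chi(M^2)|^2},\tag{1}
$$
where $\chi$ is the lepton chirality. The lepton mass is kept only in $\varphi=(1-4m_l^2/s)^{1/2}(1+2m_l^2/s)$, which matters where the photon dominates. The helicity amplitudes are
$$
\begin{aligned}
H:&\quad \mathcal A_T^\chi=\omega\,Y_\chi F_T-Z_\chi, &&\mathcal A_L^\chi=2\sqrt x\,Y_\chi F_L-\frac{\omega Z_\chi}{2\sqrt x},\\
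A:&\quad \mathcal A_T^\chi=\sqrt\lambda\,Y_\chi F_A, &&\mathcal A_L^\chi=0,
\end{aligned}\tag{2}
$$
$$
Y_\chi=\frac{4m\eta}{M\Delta}P_\chi(s),\quad
P_\chi(s)=4\pi\alpha\,e_Qe_l+\frac{g_\chi s}{s-\mu_Z^2},\quad
Z_\chi=\frac{2\kappa g_\chi m_Z^2\,s}{(M^2-\mu_Z^2)(s-\mu_Z^2)}.
$$
Here $\mu_Z^2=m_Z^2-im_Z\Gamma_Z$ and $g_\chi=4\pi\alpha(\tfrac12T_3^Q-e_Qs_W^2)(T_3^\chi-e_ls_W^2)/(s_W^2c_W^2)$.

All strong-interaction effects are contained in three form factors,
$$
F_i=1+a\,(f_i+8)+\langle v_Q^2\rangle\,g_i+O(\alpha_s^2,\alpha_sv_Q^2,v_Q^4),\qquad a=\frac{C_F\alpha_s}{4\pi},\tag{3}
$$
where $C_F=4/3$ and $\langle v_Q^2\rangle$ is the usual ratio of NRQCD matrix elements. **Our main result is**
$$
\begin{aligned}
f_T={}&f_0+2b_y-3b_x+\Delta\nu+\frac{\sigma}{\omega}+\frac\delta2(b_x-b_y)+2\delta C_1+2\Delta C_2\\
&+[\delta(5-w)-4(1-w)]\zeta_1+2\Delta\zeta_2-2\delta\Delta\zeta_B,\\
f_L={}&f_0+2b_y-2b_x-8y\zeta_1-4\Delta\zeta_2+4\Delta(1-w)\zeta_B,\\
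f_A={}&f_0+2b_t-3b_x+\Delta\nu+2\Delta C_2+3\Delta\zeta_2,\\
f_0={}&-6+4G+2b_t-4b_t/\Delta+4(1-2y)C_1-4wC_2,
\end{aligned}\tag{4}
$$
together with
$$
g_A=\frac{4\lambda}{3\Delta^2}-\frac16,\qquad g_T=g_A-\frac{2}{3\omega},\qquad g_L=g_A-\frac{2(1-w)}{3\Delta}.\tag{5}
$$
With $\theta_x=\arcsin\sqrt x$ and $\theta_y=\arcsin\sqrt y$, the elementary functions in (4) are
$$
b_{x,y}=-2\theta_{x,y}\cot\theta_{x,y},\quad b_t=\frac{\Delta\ln\Delta}{t},\quad \nu=\frac{1+b_t}{t},\quad \sigma=1+3b_t-\nu,
$$
$$
G=-\ln\Delta+2(xb_x+yb_y)/\Delta .
$$
The remaining functions are
$$
C_1=\frac{\Phi(w+\sqrt\lambda,\theta_y)-\Phi(w-\sqrt\lambda,\theta_y)}{2\sqrt\lambda},\qquad C_2=C_1\big|_{x\leftrightarrow y},\tag{6}
$$
$$
\Phi(z,\theta)=\mathrm{Li}_2(z)-2\,\mathrm{Re}\,\mathrm{Li}_2(ze^{2i\theta})-4\theta\arg(e^{2i\theta}-z),
$$
$$
\zeta_1=\frac{wb_t+(1-w)b_y-\Delta C_1}{2\lambda},\quad \zeta_2=\zeta_1\big|_{x\leftrightarrow y},\quad
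\zeta_B=\frac{(1-w)C_1+\omega C_2-2G}{4\lambda}.\tag{7}
$$

In the type-II two-doublet model, the light CP-even boson has $\eta_U=\cos\alpha/\sin\beta$, $\eta_D=-\sin\alpha/\cos\beta$ and $\kappa=\sin(\beta-\alpha)$, with $\alpha$ here the Higgs mixing angle. The CP-odd boson has $|\eta_U|=\cot\beta$ and $|\eta_D|=\tan\beta$ [1].

If only the photon is exchanged, (1) becomes, for a CP-even boson,
$$
\frac{dR}{dx}=\frac{m^2\eta^2}{6\pi^2v^2}\,\frac{\varphi\sqrt\lambda\,\big(\omega^2F_T^2+2xF_L^2\big)}{x\,(1-x-y)^2}.\tag{8}
$$
Since $\omega^2+2x=\lambda+6x$, the formula of [3], without its width term, follows on setting $F_T=F_L=1$ and $M=2m$ and dropping $y$ from the denominator.

We now derive (1)–(7), beginning with the Born amplitude. We use units $M=2$, so that $m=1$ up to $O(v_Q^2)$, and write $\hat a=a_\mu\gamma^\mu$. The quark and the antiquark each carry momentum $p$. The Higgs boson carries $k$ and the lepton pair carries $q=2p-k$. The vector $r=p-k$ satisfies $r^2=t$ and $p\cdot r=w$. For a spin-triplet pair with polarization $e$,
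$$
\bar vXu\propto\langle X\rangle\equiv\tfrac14\mathrm{Tr}[X(\hat p+1)\hat e].
$$

By charge conjugation, the axial quark current does not contribute, and the two orderings of the vertices on the quark line contribute equally. It is therefore enough to keep the graphs in which the Higgs boson is emitted first. With the current contracted with a vector $n$, the Born graph is
$$
\frac{\langle\hat n(\hat r+1)\rangle}{t-1}=-\frac{T_0}{\Delta},\qquad T_0=\omega\,n\cdot e-(n\cdot p)(r\cdot e).\tag{9}
$$
For unit polarization vectors, $(T_0,\,n\cdot e)$ equals $-(\omega,1)$ in the transverse case and $-(2\sqrt x,\ \omega/2\sqrt x)$ in the longitudinal case. With a $\gamma_5$ vertex, only the transverse amplitude survives, and $|T_0|=\sqrt\lambda$.

Relative to the leptonic amplitude $n\cdot e$, the two orderings give $-(4m\eta/Mv\Delta)\,T_0$. The $HZZ$ graph follows from the shift $m_Z^2\to m_Z^2(1+2\kappa H/v)$ in the $Z$ propagator. It is proportional to the decay constant of $T$, so it receives no QCD correction in the ratio $R$. These two contributions give (2). The lepton phase-space integral is proportional to $q^\mu q^\nu-sg^{\mu\nu}$. The remaining phase space is $\sqrt\lambda\,ds/16\pi^2$, and averaging over the three states of $T$ gives (1).

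At order $\alpha_s$, colour conservation forbids real emission and gluonic annihilation. The NRQCD coefficient is then the renormalized amplitude at zero relative momentum in $d=4-2\epsilon$ dimensions [12]. We write it as $1+af_i$ times the Born term. The same coefficient for $T\to\bar ll$ is $1-8a$ [13], which accounts for the 8 in (3).

A conserved current has two independent amplitudes here. We isolate them by the following choices:

- case T: $n=e$, orthogonal to $p$ and $k$;
- case L: $n=p$, with $e$ in the plane of $p$ and $k$.

The ratio $\rho=n\cdot e/T_0$ equals $1/\omega$ in case T and $0$ in case L.

In Feynman gauge, each graph is $a$ times an integral with measure $d^d\ell/[i\pi^{d/2}\Gamma(1+\epsilon)]$. The denominators are
$$
D_0=\ell^2,\qquad D_{1,2}=\ell^2\pm2\ell\cdot p,\qquad D_3=(\ell+r)^2-1 .
$$
Put $B=1/\epsilon+2$. The two-point integrals with denominators $D_0D_{1,2}$, $D_1D_3$, $D_2D_3$ and $D_0D_3$ equal $B$, $B+b_y$, $B+b_x$ and $B+b_t$, respectively. We also need
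$$
\int\frac{\ell^\mu}{D_0D_3}=\beta_tr^\mu,\qquad 2\beta_t=-B+\nu-b_t .
$$

Let $\int_i$ denote the integral with denominator $D_0D_iD_3$, and let $C_i=\int_i1$. With Feynman parameters $1-h$, $h(1-\tau)$ and $h\tau$, the denominator of $C_1$ is
$$
h^2N+h(1-h)\tau\Delta,\qquad N=1-4y\tau(1-\tau).\tag{10}
$$
This is positive, as is its counterpart for $C_2$. Hence all our functions are real, and they are regular at $\lambda=0$ and $t=0$. Integrating over $h$ and putting $\tau=1/(1+X)$ gives
$$
C_1=-\int_0^\infty\frac{dX}{(X+z_+)(X+z_-)}\ln\frac{(X+c)(X+\bar c)}{\Delta(X+1)},
$$
with $z_\pm=w\pm\sqrt\lambda<1$ and $c=e^{2i\theta_y}$. The logarithm vanishes at $X=-z_\pm$. After partial fractions we may therefore use, for $c'=c,\bar c,1$ and large $\Lambda$,
$$
\int_0^\Lambda\frac{dX}{X+z}\ln\frac{X+c'}{c'-z}=-\mathrm{Li}_2(z/c')+\ln\frac{c'}{\Lambda}\,\ln(c'-z)+(z\text{-independent terms}).
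$$
The terms with $\ln\Lambda$ add up to $-\ln\Lambda\ln\Delta$ for both roots and cancel in the difference. This proves (6).

The tensor integrals are reduced in the standard way [14]. Write $\ell=\xi p+\zeta r+\ell_\perp$, so that
$$
\zeta=\frac{w\,\ell\cdot p-\ell\cdot r}{\lambda},\qquad \xi=\ell\cdot p-w\zeta,\qquad L\equiv-\ell_\perp^2=\xi\,\ell\cdot p+\zeta\,\ell\cdot r-\ell^2 .
$$
We use $2\ell\cdot p=D_1-D_0=D_0-D_2$ and $2\ell\cdot r=D_3-D_0+\Delta$. They give
$$
J_1\equiv\int_1\ell\cdot p=\frac{b_t-b_y}2,\qquad J_2\equiv\int_2\ell\cdot p=\frac{b_x-b_t}2,\qquad \int_{1,2}\ell\cdot r=\frac{\Delta C_{1,2}-b_{y,x}}2 .
$$
Hence $\int_i\zeta=\zeta_i$, as defined in (7), and $\xi_i\equiv\int_i\xi=J_i-w\zeta_i$. In the same way,
$$
\int_2(\ell\cdot p)\ell^\mu=\frac{B+b_x}{4}(p-r)^\mu-\frac{\beta_t}2r^\mu,\qquad \int_2L=-\frac{B+b_x-\Delta\zeta_2}{2}.\tag{11}
$$
In case T, $(\ell\cdot e)^2$ may be replaced by $L/(d-2)$.

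For the box, the identity $D_1+D_2=2D_0$ leaves triangles with a squared gluon propagator. Let $I_{ijk}=\int D_0^{-i}D_1^{-j}D_3^{-k}$. We integrate by parts [14] along $\ell$, $\ell+p$ and $\ell+r$. Since $C_1$ is finite, we obtain, up to $O(\epsilon)$,
$$
\begin{aligned}
-\Delta I_{112}&=I_{021}+I_{012}=b_y/(2-2y),\\
-2I_{121}-(2-4y)I_{112}&=I_{201}+I_{102}=(1/\epsilon-2\ln\Delta)/\Delta,\\
-\Delta I_{211}-(2-4y)I_{121}-2I_{112}&=I_{210}+I_{120}=1 .
\end{aligned}
$$
The right-hand sides are elementary one-parameter integrals. The solution is
$$
\Delta I_{211}=-1+\big[(1-2y)(1/\epsilon-2\ln\Delta)+4yb_y\big]/\Delta .
$$
Denote $[X]=\int X/(D_0D_1D_2D_3)$. The scalar box is the average of $I_{211}$ and its image under $x\leftrightarrow y$. Using also $\int1/(D_0D_1D_2)=I_{210}=1-1/2\epsilon$, we find
$$
\begin{gathered}
\Delta[1]=\frac1{2\epsilon}-1+G,\qquad [\ell\cdot p]=\frac{C_2-C_1}4,\qquad [\ell^2]=\frac{C_1+C_2}2,\\
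[\ell\cdot r]=\frac G2-\frac{C_1+C_2}4,\qquad [\zeta]=\zeta_B,\qquad [\zeta\,\ell\cdot p]=\frac{\zeta_2-\zeta_1}4,\\
4[L]=\tfrac12(b_x+b_y)-b_t-(1-w)\zeta_1-\omega\zeta_2+2\Delta\zeta_B-2(C_1+C_2).
\end{gathered}\tag{12}
$$

We can now evaluate the four graphs, each divided by the Born term (9). We write $K=\ell+r$ and use the on-shell relations
$$
(\hat\ell+\hat p+1)\gamma_\alpha u=(2p_\alpha+\hat\ell\gamma_\alpha)u,\qquad \bar v\gamma^\alpha(\hat\ell-\hat p+1)=\bar v(\gamma^\alpha\hat\ell-2p^\alpha).
$$

The *self-energy* has numerator $(2-d)\hat K+d$. After on-shell mass subtraction it equals $(-1/\epsilon-1-\nu-b_t)(\hat r-1)+\sigma$. Since $(\hat r+1)^2=2(\hat r+1)-\Delta$ and $1+b_t=t\nu$, its contribution is
$$
f^{\rm se}=-1/\epsilon+\Delta\nu-4b_t/\Delta+\rho\sigma .\tag{13}
$$

The *Higgs vertex* has numerator $\gamma^\alpha(\hat K+1)(2p_\alpha+\hat\ell\gamma_\alpha)$. Acting on $u$, its four-dimensional part is $2D_1+2D_3+6-8y-2\hat r-4\hat\ell$. The remainder, $(d-4)(\hat K-1)\hat\ell$, integrates to $-2$. A term $\hat r-1$ cancels the adjacent propagator and counts as $-\Delta\rho$. Therefore
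$$
f^{H}=4/\epsilon+6+2b_y+4(1-2y)C_1-4(1-w)\zeta_1+2\Delta\rho\,(C_1+2\zeta_1).\tag{14}
$$

The *current vertex* has numerator $(\gamma^\alpha\hat\ell-2p^\alpha)\hat n(\hat K+1)\gamma_\alpha$. Its four-dimensional part is
$$
-2\hat n(\hat K+1)\hat p-2\hat r\hat n\hat\ell+2\ell^2\hat n-4(\ell\cdot n)(\hat\ell-1),\tag{15}
$$
and the remainder integrates to $-\hat n$. The vertex acts on $U=(\hat r+1)u$, for which
$$
\hat pU=2\omega u-U,\qquad \hat rU=U-\Delta u,\qquad \hat ru=U-u .
$$
The structures $\bar v\hat nU$ and $\bar v\hat nu$ count as $1$ and $\rho$. In case T, $\hat n$ anticommutes with $\hat p$ and $\hat r$. In case L, $\bar v\hat n=-\bar v$. With (11), the four terms of (15) give:

| term | case T | case L |
|---|---|---|
| 1 | $-2[(2w+\delta)C_2+J_2+(w-1+\delta)\zeta_2]$ | $-2[2wC_2+J_2+\omega\zeta_2]$ |
| 2 | $2[t\zeta_2+(2w-1+\delta)\xi_2]$ | $2[\xi_2+(2w+t)\zeta_2]$ |
| 3 | $2(B+b_x)$ | $2(B+b_x)$ |
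| 4 | $-(B+b_x-\Delta\zeta_2+1)$ | $-2(B+b_x)-2\beta_t-4J_2$ |

We add the remainder $-1$, and in case T we eliminate $\lambda\zeta_2$ by (7). The result is
$$
\begin{aligned}
f^{V}_T&=1/\epsilon+(\delta-3)b_x+(2-\delta)b_t+(2\Delta-4w-2\delta)C_2+\Delta\zeta_2,\\
f^{V}_L&=1/\epsilon+\sigma-2b_x-4wC_2-2\Delta\zeta_2 .
\end{aligned}\tag{16}
$$

The *box* has numerator
$$
\big\langle-4\hat n(\hat K+1)-2\hat\ell\hat n(\hat K+1)-2\hat n(\hat K+1)\hat\ell+\gamma^\alpha\hat\ell\hat n(\hat K+1)\hat\ell\gamma_\alpha\big\rangle .
$$
Only its $\ell$-independent part has a divergent integral, so the trace can be taken at $d=4$. It equals
$$
-4T_0-(n\cdot e)(4\ell\cdot p-2\ell^2)+4(\ell\cdot e)(n\cdot p-n\cdot r-2\,n\cdot\ell).
$$
By (12),
$$
\begin{aligned}
f^{\rm box}_T&=2/\epsilon-4+4G-\delta\,(2C_1+4[L]),\\
f^{\rm box}_L&=2/\epsilon-4+4G+4\Delta(1-w)\zeta_B-2\Delta(\zeta_2-\zeta_1).
\end{aligned}\tag{17}
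$$

Finally, the on-shell constants $Z_2=Z_m=1-a(3/\epsilon+4)$ renormalize the external legs and the Yukawa coupling. They contribute $-6/\epsilon-8$. Adding this to (13), (14), (16) and (17), the poles cancel, and we obtain $f_T$ and $f_L$ in (4).

For the CP-odd boson we anticommute $\gamma_5$ to the right and put $u'=\gamma_5u$. Then $\hat pu'=-u'$ and $\bar v\hat nu'=0$. The graphs change as follows.

- The self-energy is (13) with $\rho=0$.
- The numerator of the Higgs vertex becomes $2D_1+2D_3+2-8y+2\hat r$. This gives $4/\epsilon+6+2b_t+4(1-2y)C_1$.
- For $U'=(\hat r+1)u'$ one has $\hat pU'=U'+2(w-1)u'$. The four terms of the current vertex are those of case T with $\delta$ omitted. The vertex then equals $1/\epsilon-3b_x+2b_t+(2\Delta-4w)C_2+3\Delta\zeta_2$.
- In the box, the terms linear in $\ell$ cancel and the quadratic term has zero trace. This leaves $2/\epsilon-4+4G$.

With the same counterterms, the sum is $f_A$ in (4).

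It remains to derive (5). Give the quarks momenta $p\pm j$, with $j=(0,\mathbf j)$ and $m^2=1-\mathbf j^2$ in the rest frame. In the matching, $\mathbf j^2$ becomes $\langle v_Q^2\rangle$ and the pair mass becomes the physical mass $M$ [11,15]. The two Born graphs sum to
$$
\big[2m\,n\cdot V-\mathcal T\big]\Big(\frac1{d_+}+\frac1{d_-}\Big)-(n\cdot k)\,S\,\Big(\frac1{d_+}-\frac1{d_-}\Big),\qquad d_\pm=-\Delta\pm2\,\mathbf j\cdot\mathbf k .
$$
The spin-triplet bilinears are
$$
S=\bar vu=-\mathbf j\cdot\mathbf e,\qquad V^\mu=\bar v\gamma^\mu u=\Big(0,\ \mathbf e-\frac{\mathbf j\,(\mathbf j\cdot\mathbf e)}{1+m}\Big),
$$
$$
\mathcal T=\tfrac12\bar v[\hat n,\hat k]u=(n\cdot W)(k\cdot p)-(n\cdot p)(k\cdot W),\qquad W=\Big(0,\ m\mathbf e+\frac{\mathbf j\,(\mathbf j\cdot\mathbf e)}{1+m}\Big).
$$
Averaging over the direction of $\mathbf j$ gives $V\to(1-\mathbf j^2/6)e$, $W\to(1-\mathbf j^2/3)e$ and $(\mathbf j\cdot\mathbf k)^2\to\lambda\mathbf j^2/3$. The amplitude is then $-2/\Delta$ times
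$$
\Big\{2\big(1-\tfrac23\mathbf j^2\big)n\cdot e-\big(1-\tfrac13\mathbf j^2\big)\big[(1-w)\,n\cdot e-(n\cdot p)(k\cdot e)\big]\Big\}\Big(1+\frac{4\lambda\mathbf j^2}{3\Delta^2}\Big)-\frac{2\mathbf j^2}{3\Delta}(n\cdot k)(k\cdot e).
$$
To this order it vanishes for $n=q$, as current conservation requires. Dividing by $T_0$ and by the leptonic factor $1-\mathbf j^2/6$ gives $g_T$ and $g_L$. For the CP-odd boson, $\bar v\gamma_5u=0$, and only the dual of $\mathcal T$ survives. It is linear in $W$ and multiplies $1/d_++1/d_-$, which gives $g_A$. This completes the derivation.

Besides the cancellation of poles, the result passes four tests.

First, at $\lambda=0$ no spatial direction is preferred, so $F_T$ must equal $F_L$. There $t=w^2$ and $\delta=1-w$, so $g_T=g_L$. Regularity of $\zeta_2$ and isotropy of the tensor integrals give
$$
\Delta C_2=\omega b_x-wb_t,\qquad 3\Delta\zeta_2=1+w(b_t-b_x-\nu),
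$$
$$
6\Delta\zeta_B=b_t-\tfrac12(b_x+b_y)+3(1-w)\zeta_1+3\omega\zeta_2+2(C_1+C_2).
$$
Substitution in (4) gives $f_T-f_L=(2+w)(1+b_t-t\nu)/\omega=0$ along the whole endpoint curve.

Second, for a real photon ($x=0$, $\bar y=1-y$, $t=2y-1$), equation (4) reduces to
$$
\begin{aligned}
f_T={}&-7-\frac1t-\Big(4+\frac8{\bar y}+\frac1t+\frac1{t^2}\Big)\ln2\bar y+\frac{4(1+2y-y^2)}{\bar y^2}\,b_y\\
&+\frac{4y(2-y)}{\bar y^2}\Big[\frac{\pi^2}3-2\theta_y^2+\mathrm{Li}_2(t)\Big]+\frac1{\bar y}\Big[\frac{\pi^2}6-\mathrm{Li}_2(t)\Big].
\end{aligned}\tag{18}
$$
Continued to $y=1/\tau>1$, this agrees term by term with the known one-loop result, Eq. (14) of [7]. One denominator there is to be read as $(2-\tau)^2$, as in the imaginary part of that formula.

Third, let the Higgs energy $E=1-w$ tend to zero. Then $b_y\to-2$ and $C_1=\ln\Delta-1+o(1)$. Both $C_2$ and $G$ equal $-\pi/\sqrt E-\ln\Delta+2+o(1)$. The terms with $\zeta$'s vanish, because (10) implies $0<\zeta_i<|C_i|$ and $2\Delta|\zeta_B|\le|C_1|+|C_2|$. The Coulomb terms and the logarithms cancel, leaving $f_{T,L}\to-14$ and $f_A\to-10$. The QCD part of $F_{T,L}$ thus tends to $1-2\alpha_s/\pi$. This is the factor $1/(1+\gamma_m)$ that the quark-mass anomalous dimension introduces in the low-energy theorem [16].

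Fourth, continue to $x,y\gg1$, with $c_1=2y/(x+y)$ and $c_2=2x/(x+y)$. The transverse amplitude dominates, and
$$
\mathrm{Re}\,f_T\to-7+\frac{3c_2\ln c_2}{c_2-1}+\sum_{i=1}^2c_i\left\{2\ln c_i-\frac{(2\ln|\Delta|+\ln c_i)\ln c_i-4\,\mathrm{Li}_2(1-c_i)}{c_i-1}\right\}.
$$
For $H\to J/\psi\,Z$ with the inputs of [9] ($m=1.5$ GeV, $\alpha_s=0.1253$), this gives $a\,\mathrm{Re}f_T\simeq-0.611$. The value found in [9], with the mass corrections retained, is $-0.6098$.

For illustration, we list points at which (4) is elementary. The last column is the $O(\alpha_s)$ change of the CP-even spectrum (8) for $\alpha_s=0.1$.

| $(x,y)$ | $f_T$ | $f_L$ | $f_A$ | change |
|---|---|---|---|---|
| $(0,0)$ | $-14-12\ln2+\frac{\pi^2}4$ | $2-2\pi^2$ | $-8-4\ln2-\frac{\pi^2}4$ | $-25\%$ |
| $(\frac12,0)$ | $-\frac{19}2-5\pi+\frac{29\pi^2}{36}$ | $-12+7\pi-\frac{65\pi^2}{24}$ | $-\frac52-5\pi+\frac{7\pi^2}{12}$ | $-19\%$ |
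| $(1,0)$ | $-14$ | $-14$ | $-10$ | $-13\%$ |
| $(0,\frac12)$ | $-\frac{11}2-14\pi+\frac{17\pi^2}6$ | $8+9\pi-\frac{137\pi^2}{24}$ | $-\frac{17}2-2\pi+\frac{\pi^2}3$ | $-29\%$ |
| $(\frac14,\frac14)$ | $-\frac{16}3-\frac{8\pi}{\sqrt3}$ | $-\frac{16}3-\frac{8\pi}{\sqrt3}$ | $-\frac92-\frac{5\pi}{\sqrt3}$ | $-25\%$ |

For a light boson, the correction changes by a factor of two between the ends of the spectrum, so it cannot be taken over from $T\to\gamma H$. For the $\Upsilon$, where $\alpha_s\simeq0.2$, the percentages double. The Higgs mass in the denominator of (8) also matters. For $M=440$ GeV and $m_H=120$ GeV, it raises the Born spectrum above that of [3] by 17% at the lower end and by 41% at the upper end.

The expansion (3) requires the energies of both the Higgs boson and the lepton pair to be large compared with $mv_Q^2$. Otherwise intermediate bound states must be resummed [17]. For example, (18) behaves as $-8\pi/(3\sqrt{\bar y})$ when $m_H\to M$. Electroweak loops are not included, and they can compete with the QCD term when $\eta m/v$ is of order one or larger.

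In conclusion, equations (1)–(7) give the dilepton spectrum of $T(\bar QQ)\to\bar llH$ and $\bar llA$ at next-to-leading order in both $\alpha_s$ and $v_Q^2$. They replace the low-energy estimate of [3] and extend the analytic one-loop result from a real photon to arbitrary virtuality. The wave function at the origin cancels in $R$, so the only further bound-state input is $\langle v_Q^2\rangle$. The formulas apply both to searches for light bosons in $J/\psi$ and $\Upsilon$ decays and to bound states of heavier quarks.

**References**

[1] J.F. Gunion, H.E. Haber, G. Kane and S. Dawson, *The Higgs Hunter's Guide* (Addison-Wesley, 1990).

[2] F. Wilczek, Phys. Rev. Lett. 39 (1977) 1304.

[3] G.A. Kozlov, arXiv:hep-ph/0506276.

[4] M.I. Vysotsky, Phys. Lett. B 97 (1980) 159; P. Nason, Phys. Lett. B 175 (1986) 223.

[5] I.G. Aznauryan, S.G. Grigoryan and S.G. Matinyan, Phys. Lett. B 214 (1988) 637; for the crossed decay, G.T. Bodwin, H.S. Chung, J.-H. Ee, J. Lee and F. Petriello, Phys. Rev. D 90 (2014) 113010.

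[6] M.A. Shifman and M.I. Vysotsky, Nucl. Phys. B 186 (1981) 475.

[7] Y. Jia, Z. Mo and J.-Y. Zhang, arXiv:2408.17448.

[8] T. Modak and R. Srivastava, arXiv:1411.2210; S. Alte, M. König and M. Neubert, JHEP 12 (2016) 037; P. Colangelo, F. De Fazio and P. Santorelli, Phys. Lett. B 760 (2016) 335.

[9] Q.-F. Sun and A.-M. Wang, arXiv:1801.10528.

[10] Z.-G. He and X.-D. Huang, arXiv:2608.23439.

[11] G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D 51 (1995) 1125.

[12] M. Beneke and V.A. Smirnov, Nucl. Phys. B 522 (1998) 321.

[13] R. Barbieri, R. Gatto, R. Kögerler and Z. Kunszt, Phys. Lett. B 57 (1975) 455.

[14] G. Passarino and M. Veltman, Nucl. Phys. B 160 (1979) 151; K.G. Chetyrkin and F.V. Tkachov, Nucl. Phys. B 192 (1981) 159.

[15] M. Gremm and A. Kapustin, Phys. Lett. B 407 (1997) 323.

[16] B.A. Kniehl and M. Spira, Z. Phys. C 69 (1995) 77.

[17] J. Pantaleone, M.E. Peskin and S.-H.H. Tye, Phys. Lett. B 149 (1984) 225.
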